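\documentclass[10pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newcommand{\ulim}[2]{#1\text{-}\lim_{#2<\omega}}
\newcommand{\Gp}{\mathscr G^p}
\newcommand{\Fp}{\mathscr F^p}
\newcommand{\lr}{\mathbf L(\mathbb R)}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\utr}{\mathsf{UT}(\mathbb R)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{P-points, crowded sets, and idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gp$ be the least family of ultrafilters on $\omega$ that contains $p$ and is closed under Rudin--Keisler images and Blass--Frol\'{\i}k sums. Fern\'andez-Bret\'on, Navarro-Castillo and Soria-Rojas proved that, for selective $p$, each nonzero element of $\Gp$ generates a free subsemigroup of $(\beta\omega,+)$, so that $\Gp$ contains no idempotent ultrafilter. We give a short proof which only requires $p$ to be a P-point. One diagonalization shows that $\Gp$ misses every countable subset of $\beta\omega$ without isolated points, whereas the translates of an idempotent form such a set.
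\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Fern\'andez-Bret\'on, Navarro-Castillo and Soria-Rojas~\cite[Theorem 3.19]{fns}: if an ultrafilter $u\neq0$ is built from a selective ultrafilter by Rudin--Keisler images and Blass--Frol\'{\i}k sums, then $u$, $u+u$, $u+u+u,\ldots$ are pairwise distinct. The new proof also yields more, since it works for any P-point in place of the selective ultrafilter.

We first recall some standard notions, for which~\cite{hindman-strauss} is a reference. The ultrafilters on $\omega$ form the compact Hausdorff space $\beta\omega$, whose isolated points are the principal ultrafilters; we identify these with the elements of $\omega$. A point $u$ lies in the closure $\overline S$ of a set $S\subseteq\beta\omega$ exactly when each member of $u$ belongs to some element of $S$. The {\bf $u$-limit} of a sequence of ultrafilters $u_n$ is the ultrafilter
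\begin{equation*}
\ulim{u}{n}u_n=\left\{A\subseteq\omega\ \big|\ \{n<\omega\mid A\in u_n\}\in u\right\}.
\end{equation*}
This is the limit along $u$ in the topological sense, so continuous maps preserve it. As a function of $u$, it is the continuous extension of $n\longmapsto u_n$ to $\beta\omega$. The {\bf Rudin--Keisler image} of $u$ under $f:\omega\longrightarrow\omega$ is $f(u)=\ulim{u}{n}f(n)$. The {\bf translate} $k+v$ is the image of $v$ under $n\longmapsto k+n$, and the {\bf sum} of two ultrafilters is $u+v=\ulim{u}{n}(n+v)$. This operation is associative, and elements of $\omega$ commute with everything. The {\bf Blass--Frol\'{\i}k sum} of the $u_n$ along $u$ consists of those $A\subseteq\omega\times\omega$ whose $n$-th vertical section is in $u_n$ for $u$-many $n$; we view it as an element of $\beta\omega$ through a fixed bijection $\pi:\omega\times\omega\longrightarrow\omega$.

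A nonprincipal ultrafilter $p$ is a {\bf P-point} if each function on $\omega$ is constant or finite-to-one on some member of $p$. Replacing ``finite-to-one'' by ``one-to-one'' defines {\bf selective} ultrafilters, which are therefore P-points. An {\bf idempotent} is a nonprincipal $u$ with $u+u=u$. As in~\cite{fns}, we write $u^n$ for the sum of $n\geq1$ copies of $u$, and say that $u$ {\bf generates a free subsemigroup} if the $u^n$ are pairwise distinct. (The identity $0$ obviously does not, and is tacitly excluded in~\cite{fns}.) Finally, a nonempty set $D\subseteq\beta\omega$ is {\bf crowded} if, as a subspace, it has no isolated points.

The proof in~\cite{fns} is the only earlier one that we know of. It uses the Ramsey property of $p$ several times to show that an injective sequence is determined, modulo $p$, by its $p$-limit. It then attaches an ordinal rank to each ultrafilter built from $p$, and obtains right cancellation and inequalities for the rank of a sum through three transfinite inductions. All of this is replaced here by Theorem~\ref{thm:crowded}, whose proof applies the definition of a P-point once.

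Two older ideas lie behind our argument. The first is that an idempotent is an accumulation point of its own translates. This is a well-known reason why it cannot be a P-point (see~\cite{blass-dynamics} and the introduction of~\cite{bardyla}), and sets of translates are the standard tool for studying right cancellation~\cite[Chapter 8]{hindman-strauss}. By itself this does not suffice, because being a P-point is destroyed by sums. The second idea, which we take from Baumgartner~\cite{baumgartner}, is to pass to a weaker property that sums preserve. He did this with small sets of reals, scattered sets among them, and Theorem~\ref{thm:crowded} is a statement of the same kind about subsets of $\beta\omega$.

Section 2 contains the whole proof of the main theorem, and uses nothing beyond the facts recalled above. Section 3 is a supplement for the reader interested in the other conclusions of~\cite{fns}, concerning cancellation, Q-points and choiceless set theory. We work in $\zfc$ except in the last subsection, and references to~\cite{fns} follow the numbering of its arXiv version.

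\section{Free subsemigroups from a P-point}

We begin by describing the ultrafilters built from $p$ in terms of $p$-limits. We then show that they avoid countable crowded sets, and that an equation $u^n=u^m$ would place one of them in such a set.

\subsection{$p$-closed families}

\begin{definition}
Let $p\in\beta\omega$. A family $S\subseteq\beta\omega$ is {\bf $p$-closed} if it contains the $p$-limit of every sequence of its elements. We let $\Gp$ be the intersection of all $p$-closed families that include $\omega$.
\end{definition}

Thus $\Gp$ is itself $p$-closed. It is the family that is generated in~\cite{fns} by transfinitely iterating $p$-limits, starting from $\omega$. The next lemma is known, both from~\cite{fns} and from the theory of the Comfort order, where $\Gp$ is called $\beta_p(\omega)$ (see~\cite{ghs}).

\begin{lemma}\label{lem:closure}
The family $\Gp$ is a subsemigroup of $\beta\omega$. It is the least family that contains $p$ and is closed under Rudin--Keisler images and Blass--Frol\'{\i}k sums.
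\end{lemma}

\begin{proof}
Given $u_n\in\Gp$ for $n<\omega$, the map $F(u)=\ulim{u}{n}u_n$ is continuous. Hence $F^{-1}[\Gp]$ is $p$-closed, and since it includes $\omega$, it includes $\Gp$. In other words, $\ulim{u}{n}u_n\in\Gp$ whenever $u$ and all the $u_n$ are in $\Gp$. Taking $u_n=f(n)$ shows that $\Gp$ is closed under Rudin--Keisler images, and in particular under translations. Taking $u_n=n+v$ then shows that it is closed under $+$.

For the second assertion, note that $p=\ulim{p}{n}n\in\Gp$, and that a Blass--Frol\'{\i}k sum is the $u$-limit of the images of the $u_n$ under the maps $m\longmapsto\pi(n,m)$. So $\Gp$ has the stated properties. Any family with these properties includes $\omega$ (take images of $p$ under constant maps) and is $p$-closed (project a Blass--Frol\'{\i}k sum along $p$ to its second coordinate), so it includes $\Gp$.
\end{proof}

\subsection{A theorem about crowded sets}

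The following is the only step at which a hypothesis on $p$ is needed.

\begin{theorem}\label{thm:crowded}
If $p$ is a P-point and $D\subseteq\beta\omega$ is countable and crowded, then $\beta\omega\setminus\overline D$ is $p$-closed. Consequently, $\Gp\cap\overline D=\varnothing$.
\end{theorem}

\begin{proof}
Let $u=\ulim{p}{n}u_n$, where no $u_n$ lies in $\overline D$. Enumerate $D\setminus\{u\}$ as $\{d_k\mid k\geq1\}$; this set is dense in $\overline D$ because $D$ is crowded. So, to see that $u\notin\overline D$, it suffices to find an $A\in u$ that belongs to no $d_k$.

Choose members $\omega=B_0\supseteq B_1\supseteq\cdots$ of $u$ with $B_k\notin d_k$ for $k\geq1$, and let $h(n)$ be the largest $k\leq n$ such that $B_k\in u_n$. For each $k$ we have $B_k\in u_n$ for $p$-many $n$, and hence $h(n)\geq k$ for $p$-many $n$. Thus $h$ is constant on no member of $p$, and so it is finite-to-one on some $X\in p$.

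Since $u_n\notin\overline D$, there is an $A_n\in u_n$ that belongs to no element of $D$, and we may shrink it so that $A_n\subseteq B_{h(n)}$. Then $A=\bigcup_{n\in X}A_n$ belongs to $u$. For each $k\geq1$,
\begin{equation*}
A\subseteq B_k\cup\bigcup\{A_n\mid n\in X\text{ and }h(n)<k\}.
\end{equation*}
The right-hand side is a union of finitely many sets, none of which is in $d_k$. Therefore $A\notin d_k$, as required.

Finally, $\overline D$ contains no isolated point of $\beta\omega$. So the $p$-closed family $\beta\omega\setminus\overline D$ includes $\omega$, and hence includes $\Gp$.
\end{proof}

\subsection{Generating a free subsemigroup}

The crowded sets that we need are of the form $\omega+v=\{k+v\mid k<\omega\}$.

\begin{lemma}\label{lem:orbit}
For every $v\in\beta\omega$, the translates $k+v$ are pairwise distinct. If $v\in\overline{\{j+v\mid j>0\}}$, then $\omega+v$ is crowded.
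\end{lemma}

\begin{proof}
Let $j<k$. As $v$ contains a residue class modulo $k+1$, the ultrafilters $j+v$ and $k+v$ contain different residue classes modulo $k+1$, so they are distinct. Under the hypothesis of the second assertion, continuity of translation gives $k+v\in\overline{\{k+j+v\mid j>0\}}$ for every $k$. So no $k+v$ is isolated in $\omega+v$.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{thm:main}
Let $p$ be a P-point, for instance a selective ultrafilter. Then every $u\in\Gp\setminus\{0\}$ generates a free subsemigroup. In particular, $\Gp$ contains no idempotent.
\end{theorem}

\begin{proof}
Suppose that $u^n=u^m$ with $n<m$, and put $v=u^n$ and $w=u^{m-n}$. Then $v\in\Gp$ by Lemma~\ref{lem:closure}, and
\begin{equation*}
v=w+v=\ulim{w}{j}(j+v).
\end{equation*}
Since $u\neq0$, the set of positive integers belongs to $w$, so $v\in\overline{\{j+v\mid j>0\}}$. By Lemma~\ref{lem:orbit}, $\omega+v$ is a countable crowded set. It contains the element $v$ of $\Gp$, which contradicts Theorem~\ref{thm:crowded}.
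\end{proof}

\section{Cancellation, Q-points, and choiceless set theory}

The main theorem being proved, we indicate short routes to the other principal conclusions of~\cite{fns}. The three subsections are independent of each other.

\subsection{A cancellative subsemigroup built from a P-point}

In~\cite[Theorem 3.20]{fns} it is shown that $\Gp$ is cancellative when $p$ is selective. This too extends to P-points.

\begin{lemma}\label{lem:disjoint}
Let $p$ be a P-point, and let $x,v\in\beta\omega$ satisfy $x+v\in\Gp$. Then there are pairwise disjoint sets $C_n\in n+v$, for $n<\omega$.
\end{lemma}

\begin{proof}
Since $x+v\in\overline{\omega+v}$, Theorem~\ref{thm:crowded} shows that $\omega+v$ is not crowded. By Lemma~\ref{lem:orbit}, $v\notin\overline{\{j+v\mid j>0\}}$, so some $C\in v$ belongs to no $j+v$ with $j>0$. Then $m+C$ belongs to $m+v$, but to no $n+v$ with $n>m$. Let $C_n=(n+C)\setminus\bigcup_{m<n}(m+C)$.
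\end{proof}

For left cancellation we use two classical facts. The first is Frol\'{\i}k's lemma: if $S,T\subseteq\beta\omega$ are countable and $\overline S\cap\overline T\neq\varnothing$, then $S$ meets $\overline T$ or $T$ meets $\overline S$~\cite[Theorem 3.40]{hindman-strauss}. The second is that, if $g:\omega\longrightarrow\omega$ has no fixed point, then $g(y)\neq y$ for all $y\in\beta\omega$~\cite[Theorem 3.35]{hindman-strauss}.

\begin{theorem}
Let $p$ be a P-point and let $u,v,w\in\Gp$.
\begin{enumerate}
\item The map $y\longmapsto y+v$ is injective on all of $\beta\omega$.
\item If $u+v=u+w$, then $v=w$.
\end{enumerate}
\end{theorem}

\begin{proof}\hfill
\begin{enumerate}
\item Take disjoint sets $C_n\in n+v$ from Lemma~\ref{lem:disjoint}, and let $f:\omega\longrightarrow\omega$ have value $n$ on $C_n$. Then $f(y+v)=\ulim{y}{n}f(n+v)=\ulim{y}{n}n=y$ for every $y\in\beta\omega$.
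\item The sets $\overline{\omega+v}=\beta\omega+v$ and $\overline{\omega+w}=\beta\omega+w$ meet. By Frol\'{\i}k's lemma and symmetry, we may assume that $k+v=x+w$ for some $k\in\omega$ and $x\in\beta\omega$. Then $u+x+w=k+u+v=k+u+w$, so $u+x=k+u$ by (1). If $x$ is principal, then $x=k$ by Lemma~\ref{lem:orbit}, and $k+v=k+w$ gives $v=w$.

Suppose that $x$ is nonprincipal. As $u+x=k+u\in\Gp$, Lemma~\ref{lem:disjoint} provides disjoint sets $C_n\in n+x$, and we may assume that $k+n\notin C_n$. Let $g(m)=k+n$ for $m\in C_n$, and $g(m)=m+1$ for all other $m$. Then $g$ has no fixed point, yet $g(u+x)=\ulim{u}{n}(k+n)=k+u=u+x$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\subsection{Iterated sums of a Q-point}

A nonprincipal ultrafilter is a {\bf Q-point} if, given any partition of $\omega$ into finite sets, it has a member meeting each piece at most once. Let $\Fp$ be the least family that contains $p$ and contains $\ulim{u}{n}(n+u_n)$ whenever it contains $u$ and all the $u_n$. The next result is~\cite[Theorem 2.17]{fns}. The proof is a condensed form of the one given there, with antichains in place of adequate sets.

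\begin{theorem}
If $p$ is a Q-point, then each $u\in\Fp$ generates a free subsemigroup.
\end{theorem}

\begin{proof}
Choose $X\in p$ with $0\notin X$ that meets each interval $[2^i,2^{i+1})$ at most once, and meets only intervals with $i$ of one parity. Each element of $X$ exceeds the sum of the smaller ones, so distinct finite subsets of $X$ have distinct sums. Let $T_k$ be the set of sums of nonempty finite subsets of $\{x\in X\mid x>k\}$. For $a,c\in T_0$, write $a\prec c$ if the summands of $a$ form a proper initial segment of those of $c$; equivalently, if $c\in a+T_a$. Let $\mathscr T$ consist of the ultrafilters that contain every $T_k$ and also some $\prec$-antichain. Then $p\in\mathscr T$, as $X$ is an antichain.

Suppose that $u$ and all the $u_n$ are in $\mathscr T$, and fix $k$. Choose antichains $A\in u$ and $A_a\in u_a$ with $A\subseteq T_k$ and $A_a\subseteq T_a$. The set $B=\bigcup_{a\in A}(a+A_a)$ is included in $T_k$ and belongs to $\ulim{u}{n}(n+u_n)$. It is also an antichain. Indeed, suppose that $a+b\prec a'+b'$ with $a,a'\in A$, $b\in A_a$ and $b'\in A_{a'}$. Then $a$ and $a'$ both precede $a'+b'$, so they are comparable and hence equal; but then $b\prec b'$ in $A_a$, which is impossible. It follows that $\Fp\subseteq\mathscr T$ and that $\mathscr T$ is closed under $+$.

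If now $u\in\Fp$ and $u^n=u^m$ with $n<m$, then $v=u^n$ and $w=u^{m-n}$ are in $\mathscr T$ and $v+w=v$. Take an antichain $A\in v$. There is an $a\in A$ with $A\in a+w$. Since also $a+T_a\in a+w$, some $c\in A$ satisfies $a\prec c$, a contradiction.
\end{proof}

\subsection{Applications to choiceless set theory}

As reported in~\cite{fns}, Blass conjectures that, if $\lr$ is a Solovay model and $p$ is selective, then the ultrafilters on $\omega$ in $\lr[p]$ are exactly the elements of $\Gp$. Granting this, Theorem~\ref{thm:main} gives a model of $\zf$ with a nonprincipal ultrafilter on $\omega$ but no idempotent. This application remains conditional on the conjecture, just as in~\cite{fns}.

The other independence result there~\cite[Corollary 4.8]{fns} concerns the statement $\utr$ that every filter on $\mathbb R$ extends to an ultrafilter. A filter $\mathscr A$ on the positive integers is {\bf additive} if $\{n\mid A\in n+v\}\in\mathscr A$ for all $A\in\mathscr A$ and all ultrafilters $v\supseteq\mathscr A$. The result can be read off from two published theorems, with no further analysis of symmetric names (compare~\cite[Remark 3.5]{dinasso-tachtsis}). Hayut and Karagila~\cite[Theorem 3.1]{hayut-karagila} construct a model of $\zf$ in which $2^{\aleph_0}=\aleph_1$ and $\omega_1$ carries no uniform ultrafilter; this is the model used in~\cite{fns}. Di Nasso and Tachtsis~\cite[Theorem 3.2]{dinasso-tachtsis} prove in $\zf$ that, if some function assigns to each additive filter an ultrafilter extending it, then each additive filter extends to an idempotent.

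\begin{corollary}
In the Hayut--Karagila model, every additive filter extends to an idempotent, and $\utr$ fails.
\end{corollary}

\begin{proof}
Fix a well-ordering of the sets of positive integers. Given a filter, run through these sets in order, adjoining each one that preserves the finite intersection property. This assigns to every filter an ultrafilter extending it, so the theorem of Di Nasso and Tachtsis applies. On the other hand, $|\mathbb R|=\aleph_1$, and an ultrafilter extending the cocountable filter on $\omega_1$ would be uniform.
\end{proof}

\end{document}
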